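\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf A Higgs mechanism for the Maxwell field in brane-Kaluza-Klein gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A Maxwell field and a charged Higgs field that makes it massive are both obtained from the geometry of a brane with one compact dimension in a six-dimensional bulk. The bulk is supported by a magnetic flux, and the brane carries tension and an Einstein term. At a critical value of the brane couplings the circular brane buckles. We construct the resulting Minkowski vacua exactly, show that the transition is of second order, and prove that near it no Kaluza-Klein mode of these vacua is a ghost or a tachyon. The light fields form an Abelian Higgs model. For weak warping its couplings are found in closed form and give $M_H^2/M_A^2=n^2(n^2-5)/3$, where $n\geq3$ is the order of an orbifold group.
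\end{abstract}

\section{Introduction}

The Higgs field accounts for the masses of the gauge bosons, but four-dimensional field theory does not say where it comes from or why its potential has a minimum away from the origin. Extra dimensions suggest an answer. The Higgs field may be a component of a higher-dimensional gauge field \cite{manton}. More economically, the Higgs and gauge fields may both be parts of the geometry.

Jalalzadeh and Sepangi \cite{js} pursued the second possibility with a five-dimensional brane, containing a circle, in a six-dimensional bulk. They identified the Maxwell field with the Kaluza-Klein vector and the Higgs field with the radius $\phi$ of the circle, and read off a quartic potential from the junction conditions. However, $\phi$ is real and neutral, so the vector remains massless whatever its value. We shall also see that, for a constant tension, $\phi$ is a flat direction of the full equations.

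Other work has obtained parts of a geometric Higgs mechanism. Squashing a sphere gives mass to gauge bosons in anti-de Sitter supergravity \cite{dnp}. A probe brane breaks isometries by its position, and the Kaluza-Klein vectors absorb its bending modes \cite{dobado}. Deformed spheres supported by flux have been constructed numerically \cite{lumps}. Baptista \cite{bap1} expressed gauge boson masses through Lie derivatives of the internal metric and proposed that a small deformation of that metric should produce light massive bosons. He has recently found explicit Minkowski flux vacua with the isometries of the Standard Model \cite{bap2}. Their stability was tested numerically against left-invariant deformations, and a further breaking at a lower scale was left open. In six-dimensional flux models with branes, stability has been studied numerically for axially symmetric perturbations \cite{stab}. We know of no earlier model in which an isometry is broken continuously between fully backreacted Minkowski vacua that are proved stable against the whole Kaluza-Klein spectrum.

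In this paper we give such a model. It has a bulk cosmological constant $\Lambda>0$, a brane tension $\sigma<0$ and a brane Einstein term with coefficient $r>0$. The extra dimensions form a disc modulo $Z_n$. A magnetic flux through the disc is tuned, as usual, to make the four-dimensional spacetime flat. Define $p\in(0,1)$, which measures the warping, and the numbers $N$, $Z$, $Z_*$ by
\begin{gather}
\frac{\sigma^2}{\Lambda}=\frac{8W_0}{5(3-W_0)},\qquad W_0=3-8p^5+5p^8,\label{p}\\
N^2=\frac{3W_0}{20p^8(1-p^3)^2},\qquad Z=1+\frac34\sigma r,\qquad Z_*=\frac{N^2}{n^2}.\label{N}
\end{gather}
We assume $n^2\geq7N^2$. This can be arranged for any warping. Since $N\to1$ as $p\to1$, it holds for every $n\geq3$ when $\sigma^2/\Lambda$ is small. Our results are the following.
\begin{enumerate}
\item For $Z_*<Z<1$ there is a vacuum with a circular brane. It has no ghost, no tachyon and no massless scalar. It has exactly one massless vector, the Kaluza-Klein Maxwell field.
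\item As $Z$ falls through $Z_*$, one complex scalar of unit charge becomes tachyonic. For all sufficiently small $Z_*-Z>0$ there is an exact vacuum with a non-circular brane. It has no ghost, no tachyon, no massless scalar and no massless vector.
\item Near $Z_*$ the light fields form an Abelian Higgs model, with the couplings (\ref{couplings}). For weak warping these take the closed form (\ref{weak}).
\end{enumerate}
Neither a charged field nor a scalar potential is put into the action.

\section{Geometrical setup}

Let the bulk be $V_6=M_4\times\Sigma$, where $\Sigma$ is a disc, and let the brane be its boundary $V_5=M_4\times\partial\Sigma$.\footnote{Indices $A,B,C$ refer to the bulk, $M,N$ to the brane, $\mu,\nu$ to $M_4$ and $a,b$ to $\Sigma$. The signature is mostly plus. The symbols $\int$ and $\oint$ without a measure denote integrals over $\Sigma$ and $\partial\Sigma$.} The brane is a $Z_2$ fixed plane, so it may have negative tension as in \cite{rs}, and we keep only one side of it. We also divide by a rotation group $Z_n$. This means that we work on the smooth disc with $Z_n$-invariant fields, the centre being the fixed point. The action is
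\begin{equation}
S=\frac{M_6^4}{2n}\left[\int_{V_6}\!\sqrt{-{\cal G}}\Big({\cal R}-2\Lambda-\frac12{\cal F}_{AB}{\cal F}^{AB}\Big)+\int_{V_5}\!\sqrt{-\gamma}\,\big(2K-2\sigma+rR\big)\right],
\end{equation}
where $K$ is the mean curvature for the outward normal and $R$ is the scalar curvature of the induced metric $\gamma$, as in \cite{dgp}. The field ${\cal F}=d{\cal C}$ supports the compactification \cite{rss}. We take $\cal C$ to be odd under $Z_2$, so its pull-back to the brane is fixed. The flux $\Phi$ through $\Sigma$ is then conserved, and $\cal C$ supplies no massless vector of its own. The field equations are $\nabla_A{\cal F}^{AB}=0$ and
\begin{align}
{\cal E}_{AB}&\equiv G_{AB}+\Lambda{\cal G}_{AB}-{\cal F}_{AC}{\cal F}_B{}^C+\tfrac14{\cal F}^2{\cal G}_{AB}=0,\\
{\cal S}_{MN}&\equiv K_{MN}-K\gamma_{MN}+\sigma\gamma_{MN}+rG^{(5)}_{MN}=0 .
\end{align}

A Minkowski vacuum has the form
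\begin{equation}
ds^2=e^{2w}\eta_{\mu\nu}dx^\mu dx^\nu+g_{ab}dy^ady^b,\qquad {\cal F}=B\,{\rm vol}_g .\label{vac}
\end{equation}
Maxwell's equation gives $B=qe^{-4w}$ with $q$ constant, and ${\cal E}_{ab}=0$ becomes
\begin{equation}
\nabla_a\nabla_be^w=\tfrac12g_{ab}\,\Delta e^w,\qquad 2e^{-w}\Delta e^w+6|\nabla w|^2+\Lambda=\tfrac12B^2.\label{bulk}
\end{equation}
These equations have the first integral
\begin{equation}
|\nabla w|^2=f(w)\equiv-\frac{\Lambda}{10}+\mu e^{-5w}-\frac{q^2}{12}e^{-8w},\label{f}
\end{equation}
as one checks by solving for $\mu$ and differentiating. This is a version of Birkhoff's theorem \cite{bcg}. Where $\nabla w\neq0$, the Bianchi identity supplies ${\cal E}_{\mu\nu}=0$. We use the known solution \cite{msyk}
\begin{equation}
g=d\rho^2+J^2d\theta^2,\qquad \frac{dw}{d\rho}=-\sqrt f,\qquad J=be^w\sqrt f,\qquad b=\frac{2e^{-w_0}}{|f'(w_0)|}.\label{metric}
\end{equation}
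The centre $\rho=0$ lies at the larger zero $w_0$ of $f$, and $b$ makes it smooth when $\theta$ has period $2\pi$.

On $\partial\Sigma$, let $s$ be the arc length, a dot denote $d/ds$, $k$ be the geodesic curvature and $w_\perp$ be the outward derivative of $w$. The junction conditions ${\cal S}_{ss}=0$ and ${\cal S}_{\mu\nu}=0$ read
\begin{equation}
w_\perp=\frac\sigma4+\frac32r\dot w^2,\qquad 3w_\perp+k=\sigma+3r\ddot w+6r\dot w^2.\label{junc}
\end{equation}
The mixed component of (\ref{bulk}) is $\dot w_\perp=(k-w_\perp)\dot w$, so the second condition follows from the first wherever $\dot w\neq0$. Since $\dot w^2+w_\perp^2=f$, the brane is the curve
\begin{equation}
Z\dot w^2+\frac94r^2\dot w^4=f(w)-\frac{\sigma^2}{16},\qquad \dot\theta=\frac{|w_\perp|e^{-w}}{bf}.\label{curve}
\end{equation}

\section{The model}

We first show why the flux is needed. Set $q=0$, which leaves the vacuum ingredients of \cite{js}, and allow any $\Lambda$, $\sigma$, $r$ and any connected internal space bounded by the brane. At both the maximum and the minimum of $w$ on the brane, (\ref{f}) and (\ref{junc}) give $\mu e^{-5w}=\sigma^2/16+\Lambda/10$. Hence either $\mu=0$ or $w$ is constant on the brane. If $\mu=0$, then $\dot w^2$ is a root of a fixed polynomial and vanishes somewhere, so $w$ is again constant on the brane.

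Now (\ref{junc}) gives $k=w_\perp=\sigma/4$. The $ss$ component of (\ref{bulk}) gives $e^{-w}\Delta e^w=2w_\perp^2$, so that $\Lambda=-5\sigma^2/8$ and $\mu=0$. The geometry next to the brane is therefore
\[
ds^2=d\rho^2+e^{\sigma\rho/2}\big(\eta_{\mu\nu}dx^\mu dx^\nu+\phi^2d\theta^2\big),
\]
with $\phi$ an arbitrary constant. Thus $\phi$ has no potential and the $U(1)$ is unbroken. The quartic coupling of \cite{js} does not contradict this, since it is proportional to $(\sigma/\phi)^2$ and is not constant at fixed tension.

From now on $q\neq0$, $\Lambda>0$, $\sigma<0$ and $0<Z<1$. Let $w_m$ be the point at which $f$ is largest, and put $\delta=w-w_m$. Trading $\mu$ for a constant $\beta>0$, we have
\begin{gather}
f=3\beta-\frac\Lambda{10}-\beta W(\delta),\\
W=3-8e^{-5\delta}+5e^{-8\delta}=60\delta^2-260\delta^3+645\delta^4+\cdots.\nonumber
\end{gather}
With $p=e^{w_m-w_0}$, the value of $W$ at the centre is $W_0=3-8p^5+5p^8=3-\Lambda/(10\beta)$. The right-hand side of the first equation in (\ref{curve}) is $E-\beta W(\delta)$, where
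\begin{equation}
E=3\beta-\frac{\Lambda}{10}-\frac{\sigma^2}{16}=\beta W_0-\frac{\sigma^2}{16}.
\end{equation}
The brane thus obeys the equation of an oscillator of energy $E$.

The solution $E=0$ is a circle at $w=w_m$. There $f'=0$, so $k=w_\perp=\sigma/4$ and both junction conditions hold. The condition $E=0$ is equation (\ref{p}), which has exactly one root $p\in(0,1)$. This vacuum does not depend on $r$. Using $|f'(w_0)|=40\beta p^5(1-p^3)$, its circumference $L=2\pi be^{w_m}\sqrt{\beta W_0}$ satisfies
\begin{equation}
\sqrt{60\beta}\;L=2\pi N,
\end{equation}
with $N$ as in (\ref{N}). The compact dimension of the brane has length $L/n$. For large $n$ it is much shorter than the normal dimension.

For small $E>0$, $w$ oscillates about $w_m$ and $\theta$ advances by an angle $\Theta$ in each oscillation. We obtain an exact $Z_n$-invariant vacuum if
\begin{equation}
n\Theta=2\pi,\qquad \Theta=\frac2b\int_{w_-}^{w_+}\frac{|w_\perp|}{|\dot w|}\frac{e^{-w}}{f}\,dw,\label{close}
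\end{equation}
where $w_\pm$ are the turning points. The value of $\Phi$ is then read off from the solution, and this is the one tuning mentioned above.

To expand $\Theta$, put $W=60\xi^2$ and $\epsilon=E-60\beta\xi^2$. Then
\begin{align*}
\delta&=\xi+\tfrac{13}{6}\xi^2+\tfrac{229}{36}\xi^3+\cdots,\qquad
e^{-\delta}d\delta=\big(1+\tfrac{10}3\xi+\tfrac{157}{12}\xi^2+\cdots\big)d\xi,\\
\frac{|w_\perp|}{|\dot w|}&=\frac{|\sigma|}4\sqrt{\frac Z\epsilon}\left[1+\frac{2(1-Z)(1-5Z)}{\sigma^2Z^2}\,\epsilon+\cdots\right].
\end{align*}
With the weight $d\xi/\sqrt\epsilon$, both $60\beta\xi^2$ and $\epsilon$ have mean $E/2$. The first-order corrections from $f=\beta W_0-60\beta\xi^2$ and from $|\sigma|/4=\sqrt{\beta W_0-E}$ cancel. Hence $\Theta$, which is analytic in $E$, is
\begin{equation}
\frac\Theta{2\pi}=\frac{\sqrt Z}{N}\left[1+\left(\frac{157}{1440\beta}+\frac{(1-Z)(1-5Z)}{\sigma^2Z^2}\right)E+O(E^2)\right].
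\end{equation}
Here $N$ still depends on $E$, through $dW_0/dE=(3-W_0)/(3\beta)$. Expanding it as well, and from now on evaluating $N$, $W_0$, $\beta$ and $p$ on the circular vacuum, we find
\begin{gather}
\frac{n\Theta}{2\pi}=\sqrt{\frac Z{Z_*}}\,\big[1+\Gamma E+O(E^2)\big],\\
\sigma^2\Gamma=\frac{(1-Z)(1-5Z)}{Z^2}+\frac{157}{90}W_0-\frac{16}3W_0(3-W_0)\frac{d\ln N}{dW_0}.\label{Gamma}
\end{gather}

The sign of $\Gamma$ decides the order of the transition. From (\ref{N}),
\begin{equation}
W_0(3-W_0)\frac{d\ln N}{dW_0}=\frac{3-W_0}2+\frac{W_0(8-5p^3)(4-7p^3)}{40(1-p^3)^2}\leq\frac32+\frac{3}{10}W_0,\label{dN}
\end{equation}
because $(8-5x)(4-7x)\leq32(1-x)^2$ for $0\leq x\leq1$. Since $157/90>8/5$, this gives
\[
\sigma^2\Gamma\geq\frac{1-6Z-3Z^2}{Z^2}.
\]
The right-hand side is positive near $Z=Z_*$, because $Z_*\leq1/7$. By the implicit function theorem, (\ref{close}) has a unique small solution $E$, which is positive exactly when $Z<Z_*$. Along the corresponding brane,
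\begin{equation}
w-w_m={\rm Re}\,(\varepsilon e^{in\theta})+O(|\varepsilon|^2),\qquad
|\varepsilon|^2\simeq\frac{E}{60\beta}\simeq\frac{Z_*-Z}{120\beta\Gamma Z_*}.\label{vev}
\end{equation}
The phase of $\varepsilon$ is arbitrary, and the rotation symmetry is spontaneously broken.

\section{Stability of the vacua}

We decompose perturbations under the four-dimensional Lorentz group. Scalars are treated here, and vectors and tensors in the next section. On arbitrary configurations of the form (\ref{vac}), with $u=e^{2w}$, the action is $-(M_6^4/2n)\int d^4x\,{\cal V}$, where
\begin{equation}
{\cal V}=\int\big[(2\Lambda+B^2-R_g)u^2-3|\nabla u|^2\big]+\oint\big[2(\sigma-k)u^2-3r\dot u^2\big].\label{V}
\end{equation}
Let $Q$ be the Hessian of $\cal V$ at a vacuum, at fixed $\Phi$. We shall show that a scalar mode of mass $m$ satisfies $Q=m^2{\cal K}$ with ${\cal K}>0$, and then that $Q>0$ on such modes.

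Let $\Box Y=m^2Y$. Coordinate and gauge transformations bring a scalar mode to the form
\[
\delta{\cal G}_{\mu\nu}=2e^{2w}\psi\,\eta_{\mu\nu}Y,\qquad \delta{\cal G}_{ab}=h_{ab}Y,\qquad \delta{\cal C}_a=c_aY,
\]
with $\delta{\cal G}_{\mu a}=\delta{\cal C}_\mu=0$ and with the brane displaced outwards by $\zeta Y$. Write $X=(\psi,h,c,\zeta)$ and $\tau=\frac12h^a{}_a$. The analogues of $\psi$ and $\tau$ for the induced metric are
\[
\psi_b=\psi+w_\perp\zeta,\qquad \tau_b=\tfrac12h_{ss}+k\zeta .
\]
The terms with four-dimensional derivatives are
\begin{gather*}
\delta{\cal R}_{\mu\nu}\supset-(2\psi+\tau)\partial_\mu\partial_\nu Y-m^2\psi\,\eta_{\mu\nu}Y,\qquad
\delta{\cal R}_{ab}\supset-\tfrac12m^2e^{-2w}h_{ab}Y,\\
\delta K_{\mu\nu}\supset-\zeta\,\partial_\mu\partial_\nu Y,
\end{gather*}
and the brane Ricci tensor has the same form as the bulk one, with $\psi_b$ and $\tau_b$. The coefficients of $\partial_\mu\partial_\nu Y$ in the field equations give the constraints
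\begin{equation}
2\psi+\tau=0\ \ \mbox{in }\Sigma,\qquad \zeta+r(2\psi_b+\tau_b)=0\ \ \mbox{on }\partial\Sigma.\label{con}
\end{equation}
With these, $m^2$ drops out of $\delta{\cal E}_{\mu\nu}$ and $\delta{\cal S}_{\mu\nu}$. Omitting the factor $Y$, it remains in
\begin{gather}
\delta{\cal E}_{ab}\supset-m^2e^{-2w}(\tfrac12h_{ab}-\psi g_{ab}),\qquad
\delta(\nabla^A{\cal F}_{Aa})\supset m^2e^{-2w}c_a,\nonumber\\
\delta{\cal S}_{ss}\supset m^2e^{-2w}(\zeta+3r\psi_b).\label{m2}
\end{gather}

The first variation of $\cal V$ is
\[
\delta{\cal V}=\int e^{4w}\big({\cal E}^{AB}\delta{\cal G}_{AB}-2\nabla_A{\cal F}^{Aa}\delta{\cal C}_a\big)+\oint e^{4w}\big(2{\cal E}_{\perp\perp}\zeta+{\cal S}^{MN}\delta\gamma_{MN}\big).
\]
The term in $\zeta$ arises from the Bianchi identity when the displacement is undone by a diffeomorphism. On a mode, the static part of each linearized equation is minus the term shown in (\ref{m2}). Therefore, for any variation $X'$,
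\begin{align}
Q(X',X)=m^2\Big\{&\int e^{2w}\big[(\tfrac12h_{ab}-\psi g_{ab})h'^{ab}+2c_ac'^a\big]\nonumber\\
&+2\oint e^{2w}\big[(\tfrac12h_{\perp\perp}-\psi)\zeta'-(\zeta+3r\psi_b)\tau_b'\big]\Big\}.\label{pair}
\end{align}
The right-hand side does not contain $\psi'$, so a mode makes $Q$ stationary under variations of $u$.

Now take $X'=\bar X$. The constraints give $\tau_b=-2\psi_b-\zeta/r$ and $\frac12h_{\perp\perp}-\psi=-\psi_b+(1/r+3w_\perp+k)\zeta$. Completing a square and using (\ref{junc}), we obtain $Q(\bar X,X)=m^2{\cal K}(X)$, with
\begin{align}
{\cal K}(X)=&\int e^{2w}\big(\tfrac12|h|^2+4|\psi|^2+2|c|^2\big)\nonumber\\
&+\oint e^{2w}\left[12r\Big|\psi_b+\frac{\zeta}{3r}\Big|^2+\Big(\frac{8Z}{3r}+6r\ddot w+12r\dot w^2\Big)|\zeta|^2\right].\label{K}
\end{align}
The same pairing shows that the action of a real mode is $-(M_6^4/4n)\,{\cal K}\int d^4x\,[(\partial Y)^2+m^2Y^2]$. Since $Z>0$, $\cal K$ is positive definite on the circular vacuum, and also on the non-circular one for small $\varepsilon$. Hence there are no ghosts and $m^2$ is real. The last bracket in (\ref{K}) is the analogue of the bending kinetic term of \cite{nr}.

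We turn to the sign of $Q$. The functional $\cal V$ is quadratic in $u$. If $u$ is the vacuum warp factor, integration by parts gives
\begin{equation}
{\cal V}[g,{\cal F},u\varphi]=-3\int u^2|\nabla\varphi|^2-3r\oint u^2\dot\varphi^2\label{concave}
\end{equation}
for any function $\varphi$. A mode therefore \emph{maximizes} $Q$ over $\delta u$, and any other choice of $\delta u$ gives a lower bound. This property of the warp factor underlies the effective potential of Douglas \cite{douglas}. We choose $u$ to be a function of geodesic distance, an idea used for a related two-dimensional inequality in \cite{bh}.

Write any nearby metric in geodesic polar coordinates about the centre, $g=d\rho^2+J(\rho,\theta)^2d\theta^2$, so that $R_g=-2J''/J$. This is possible because $J>0$ away from the centre in the vacuum. Take $u=U(\rho)=e^{2w(\rho)}$, where
\begin{equation}
8w''+20w'^2+2\Lambda=q^2e^{-8w},\qquad w(0)=w_0,\quad w'(0)=w_1 .\label{ode}
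\end{equation}
Here $q$ keeps its vacuum value, while $w_0$ and $w_1$ are free. The vacuum warp factor belongs to this family, with $w_1=0$.

Let $\alpha$ be the angle between the normal to the brane and $\partial_\rho$, so that
\[
d\rho=\sin\alpha\,ds,\qquad Jd\theta=\cos\alpha\,ds,\qquad k\,ds=J'd\theta-d\alpha .
\]
In (\ref{V}), write $B^2U^2=(BU-q/U)^2+2qB-q^2/U^2$ and integrate $2J''U^2$ twice by parts in $\rho$. The bulk terms proportional to $J$ cancel by (\ref{ode}). The boundary term in $J'$ cancels against the one in $k$ and leaves $2\oint U^2d\alpha$, which we integrate by parts in $s$. The result is the exact identity
\begin{gather}
{\cal V}={\cal I}+\int(BU-q/U)^2,\qquad {\cal I}=2q\Phi-4\pi e^{4w_0}+\int_0^L{\cal L}\,ds,\label{id}\\
{\cal L}=e^{4w}\big[2\sigma-8w'(\cos\alpha+\alpha\sin\alpha)-12r\dot w^2\big].\nonumber
\end{gather}
The functional $\cal I$ depends only on the length $L$, the periodic function $\rho(s)$ and the two numbers $w_0$, $w_1$. The square in (\ref{id}) vanishes at the vacuum. So the vacuum is a critical point of $\cal I$, and $Q\geq{\rm Hess}\,{\cal I}$ on these variations.

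By (\ref{concave}) and (\ref{id}), ${\rm Hess}\,{\cal I}$ is negative definite on the plane $(\delta w_0,\delta w_1)$. Suppose that it has exactly two negative directions in all. Then its maximum over this plane is non-negative for every $(\delta\rho,\delta L)$, since otherwise there would be a third. It follows that $Q\geq0$ on every mode. It remains to count the negative directions.

Equation (\ref{ode}) has the first integral $w'^2=f(w)$. We may therefore use $\mu$ in place of $w_0$, where $f(w_0)=w_1^2$, and $w(s)$ in place of $\rho(s)$. Then
\begin{equation}
{\cal L}=e^{4w}\Big[2\sigma+8\sqrt{f-\dot w^2}+8\dot w\arcsin\frac{\dot w}{\sqrt f}-12r\dot w^2\Big].\label{L}
\end{equation}
The variable $w_1$ now appears only in $-4\pi e^{4w_0}$. It decouples and is a positive direction, because $f'(w_0)<0$.

Consider the circular vacuum, normalized by $w_m=0$. There ${\cal L}=\partial_w{\cal L}=0$, and the part of $\cal L$ quadratic in $\delta w$ is $(16/|\sigma|)(Z\delta\dot w^2-60\beta\,\delta w^2)$. A harmonic $\delta w=\varepsilon\cos j\theta$, with $j$ a positive multiple of $n$, changes $\cal I$ by
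\begin{equation}
\frac{32\pi^2}{|\sigma|L}\,(j^2Z-N^2)\,\varepsilon^2 .\label{fourier}
\end{equation}
All of these are positive for $Z>Z_*$. The remaining variables are the constant part of $w$, $L$ and $\mu$. For them
\[
{\cal I}_{LL}={\cal I}_{Lw}=0,\qquad {\cal I}_{ww}<0,\qquad {\cal I}_{L\mu}=4/\sqrt f\neq0 .
\]
This $3\times3$ block has determinant $-{\cal I}_{ww}{\cal I}_{L\mu}^2>0$ and a negative diagonal entry, so it has exactly two negative eigenvalues. For $Z>Z_*$ the Hessian therefore has two negative directions and no kernel.

For the non-circular vacuum we use exchange of stability \cite{cr}. At $Z=Z_*$ the kernel consists of the harmonics $j=n$. For $Z$ near $Z_*$, eliminate all other variables by their own equations, which are non-degenerate and carry two negative directions. Rotation symmetry leaves a function of $|\varepsilon|^2$,
\begin{equation}
{\cal I}_{\rm red}={\rm const}+P\big[(Z-Z_*)|\varepsilon|^2+c_4|\varepsilon|^4+\cdots\big],\qquad P=\frac{32\pi^2n^2}{|\sigma|L}.\label{red}
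\end{equation}
The exact vacua (\ref{vev}), normalized to the same $q$, are critical points of this function. Hence
\begin{equation}
c_4=60\beta\Gamma Z_*>0,\label{c4}
\end{equation}
and they are its minima. So ${\rm Hess}\,{\cal I}$ again has exactly two negative directions. Its kernel is the shift of the origin of $s$.

We have proved that $m^2\geq0$ in both vacua. If $m^2=0$, all the inequalities above are equalities. Up to a rescaling of $x^\mu$ and a shift of $s$, we then have $\delta u=\delta B=0$ in polar coordinates and $\delta\rho(s)=\delta L=0$. Stationarity in $u$ means $(2\Lambda+B^2-R_g)u+3\Delta u=0$. On each ray this is a regular linear second-order equation for $J$, with $J(0)=0$ and $J'(0)=1$. Hence $\delta J=0$, and the brane is at most rigidly rotated. The mode is pure gauge, so there are no massless scalars.

\section{Localization of the gauge field}

A vector mode can be written, with the brane at rest, as
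\[
\delta{\cal G}_{\mu a}=v_a(y)A_\mu(x),\qquad \delta{\cal C}_\mu=\varphi(y)A_\mu(x),\qquad \varphi|_{\partial\Sigma}=0 .
\]
For any $A_\mu$, the quadratic action of this configuration is
\begin{gather}
-\frac{M_6^4}{2n}\int d^4x\Big(\frac14{\cal N}F_{\mu\nu}F^{\mu\nu}+\frac12{\cal M}A_\mu A^\mu\Big),\nonumber\\
{\cal N}=\int(|v|^2+2\varphi^2)+r\oint v_s^2 .
\end{gather}
The first term is the usual Kaluza-Klein one. To find $\cal M$, take $A_\mu=\partial_\mu Y$. The diffeomorphism $-vY$ and a gauge transformation turn this into the scalar perturbation
\begin{equation}
X_v=\big(-v\cdot\nabla w,\ -\pounds_vg,\ -i_v{\cal F}-d\varphi,\ v_\perp\big).
\end{equation}
As a static variation $X_v$ is pure gauge, so $Q(X_v,\cdot)=0$.

For transverse $A_\mu$, the $\mu\nu$ equations are proportional to $\partial_{(\mu}A_{\nu)}$. Their coefficients are those of $\partial_\mu\partial_\nu Y$ in the longitudinal case. Thus $X_v$ obeys the constraints (\ref{con}), ${\cal M}={\cal K}(X_v)$, and every vector mode satisfies
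\begin{equation}
m^2={\cal K}(X_v)/{\cal N}\geq0 .\label{vm}
\end{equation}
This is the counterpart, with warping, flux and a brane, of the mass formula of \cite{bap1}.

The mass vanishes only if $v$ is a Killing vector that preserves $w$ and is tangent to the brane. In the circular vacuum there is exactly one such mode, $v=\partial_\theta$ with $d\varphi=-i_v{\cal F}$. It amounts to $d\theta\to d\theta+A_\mu(x)dx^\mu$, with $A_\mu$ independent of the normal coordinate. This is the localization property found in \cite{js}, here established for a normalizable mode of the full equations. For weak warping $r$ is large and $\cal N$ is dominated by its brane term. In the non-circular vacuum $\partial_\theta$ is not tangent to the brane, so every vector is massive.

Finally, a transverse traceless mode with profile $e^{2w}T(y)$ satisfies
\[
m^2\Big(\int e^{2w}|T|^2+r\oint e^{2w}|T|^2\Big)=\int e^{4w}|\nabla T|^2+r\oint e^{4w}|\dot T|^2 .
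\]
Its norm is positive, and the only massless tensor is the four-dimensional graviton. This completes the proof of stability.

\section{The Higgs potential}

At $Z=Z_*$ the tangent to the branch (\ref{vev}) is a zero mode $X_0$, which we normalize to $\varepsilon=1$. Pairing with $X'=X_v$ in (\ref{pair}) shows that modes are $\cal K$-orthogonal to the gauge directions that preserve (\ref{con}). The norm ${\cal K}_0$ of $X_0$ is therefore the minimum of $\cal K$ over its gauge representatives that obey (\ref{con}).

The circular vacuum does not depend on $r$, and $r$ enters $\cal V$ only through $-3r\oint\dot u^2$. First-order perturbation theory then gives
\[
m^2{\cal K}_0=-6(r-r_*)\oint(\delta\dot u)^2=2P(Z-Z_*),
\]
where $r_*$ corresponds to $Z_*$. This agrees with (\ref{red}), and shows that the mode is tachyonic for $Z$ just below $Z_*$.

Under $\theta\to\theta+\theta_0(x)$ the amplitude $\varepsilon$ acquires a phase, so its covariant derivative is $(\partial_\mu-inA_\mu)\varepsilon$. Define ${\cal A}_\mu=nA_\mu$ and $H=(M_6^4{\cal K}_0/4n)^{1/2}\varepsilon$. To leading order in $Z-Z_*$, equations (\ref{red}) and (\ref{c4}) give the four-dimensional Lagrangian
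\begin{equation}
-\frac1{4e^2}(\partial_\mu{\cal A}_\nu-\partial_\nu{\cal A}_\mu)^2-|(\partial_\mu-i{\cal A}_\mu)H|^2-m^2|H|^2-\lambda|H|^4,
\end{equation}
with
\begin{equation}
e^2=\frac{2n^3}{M_6^4{\cal N}},\qquad m^2=\frac{2P(Z-Z_*)}{{\cal K}_0},\qquad \lambda=\frac{480\,n\beta\Gamma Z_*P}{M_6^4{\cal K}_0^2}.\label{couplings}
\end{equation}
This is the Abelian Higgs model. For $Z<Z_*$ the Higgs and photon masses are $M_H^2=-2m^2$ and $M_A^2=2e^2|H|^2$. Both vanish at the transition, so they can be made arbitrarily small compared with the other Kaluza-Klein masses.

The couplings can be evaluated in closed form as $p\to1$, this limit being taken after $Z\to Z_*$. Use units in which $\ell=(2\Lambda)^{-1/2}=1$. The disc becomes the unit hemisphere with $B=1$, and
\[
60\beta\to1,\qquad L\to2\pi,\qquad Z_*\to\frac1{n^2},\qquad r\simeq\frac{4(n^2-1)}{3n^2|\sigma|},\qquad {\cal N}\simeq2\pi r .
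\]
The expression (\ref{dN}) tends to zero, so $\sigma^2\Gamma\to(n^2-1)(n^2-5)$.

The zero mode displaces the brane by $\zeta_0\cos n\theta$, with $\zeta_0=4\varepsilon/\sigma$, and leaves the bulk unchanged. To keep the pull-back of $\cal C$ fixed it has $c=d\varphi_0$, where $\varphi_0=-(\zeta_0/n)\sin n\theta$ on the brane. We add a gauge variation $X_v$ and impose (\ref{con}). The first constraint gives $\nabla\cdot v=0$. Hence $i_v{\cal F}=d\chi$ and $c=d\Omega$, with $\chi+\Omega=\varphi_0$ on the brane. The second gives $\dot v_s=O(1/r)$, so that $\partial_\perp\chi=0$ in the limit. The brane terms in (\ref{K}) are $O(1/r)$, and Bochner's formula turns the bulk terms into
\[
{\cal K}=\int\big[\Delta\chi\,(\Delta+2)\chi+2|\nabla\Omega|^2\big].
\]
The extremals obey $\Delta(\Delta+2)\chi=0$ and $\Delta\Omega=0$. With $t=\tan(\rho/2)$, the regular ones with $\partial_\perp\chi=0$ are
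\[
\chi=\chi_b\,t^n(1+n\cos\rho)\sin n\theta,\qquad \Omega=\Omega_b\,t^n\sin n\theta .
\]
Since $(\Delta+2)\chi=2(1-n^2)\chi_b\,t^n\sin n\theta$ is harmonic, Green's identity gives ${\cal K}=2\pi n[(n^2-1)\chi_b^2+\Omega_b^2]$. Minimizing at fixed $\chi_b+\Omega_b=-\zeta_0/n$ yields ${\cal K}=2\pi(n^2-1)\zeta_0^2/n^3$, that is,
\[
{\cal K}_0=\frac{32\pi(n^2-1)}{n^3\sigma^2}.
\]
Substituting in (\ref{couplings}) and restoring $\ell$, we obtain
\begin{equation}
e^2=\frac{n^3}{\pi M_6^4r\ell^3},\qquad m^2=\frac{4n^3}{3r\ell}(Z-Z_*),\qquad \lambda=\frac{n^2(n^2-5)}6\,e^2 .\label{weak}
\end{equation}
The quartic coupling is thus fixed by the gauge coupling, and
\begin{equation}
\frac{M_H^2}{M_A^2}=\frac{2\lambda}{e^2}=\frac{n^2(n^2-5)}3 .
\end{equation}
For $n=3$ this gives $M_H=2\sqrt3\,M_A$. The factor $n^2-5$ also explains the orbifold. Without it, the first non-gauge harmonic to become unstable in this limit would be $j=2$, whose quartic coupling is negative.

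\section{Conclusions}

We have obtained a Higgs mechanism from a brane with one compact dimension in a six-dimensional bulk. The Maxwell field is the Kaluza-Klein vector, and the Higgs field is the lowest charged harmonic of the shape of the brane. The symmetric and broken vacua are exact solutions joined by a second-order transition. They are linearly stable, on their respective sides of it, against all scalar, vector and tensor modes. The proof reduces the Kaluza-Klein problem to counting the negative directions of a functional of a single curve.

The construction has a price. It uses a bulk flux, a $Z_2$ brane of negative tension, a $Z_n$ identification and the usual tuning of the cosmological constant. The analysis is classical, the broken phase is shown to be stable only near the transition, and the gauge group is Abelian. An electroweak version would need more compact dimensions, where the first integral (\ref{f}) is no longer available, and we leave it open.

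\end{document}
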